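\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}

\title{Twisted Nefness of Tangent Bundles and Regular Foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the regular foliations whose tangent bundle becomes nef after a twist by a multiple of its first Chern class. They are the pullbacks of numerically flat foliations under flat Fano fibrations. This covers the nefness of every Schur power other than a power of the determinant. We also determine which manifolds are leaf spaces of regular foliations with a strictly nef exterior power of degree less than the rank. Finally, using recent work of Jiang and Li, we show that a sufficiently small twist can always be removed, and we find the optimal constant in Picard number one.
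\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A lower bound on the tangent bundle of a projective manifold $X$ often determines its global structure. Mori \cite{Mori} showed that $T_X$ is ample only for projective space. Demailly, Peternell and Schneider \cite{DPS} showed that, if $T_X$ is nef, then a finite \'etale cover of $X$ is a Fano fibration over an abelian variety. Campana and Peternell \cite{CP} conjectured that the fibers are homogeneous, and a proof is given in a recent preprint of Jiang and Li \cite{JL}.

The fibration theorem survives under weaker assumptions. It was proved for nef $\wedge^2T_X$ by Watanabe \cite{W1}, for nef $\wedge^3T_X$ by Y.~Liu \cite{Liu}, and for nef $\wedge^rT_X$ with $r<\dim X$ by Watanabe \cite{W2}, building on work of Gachet \cite{Gachet}. We identify the condition behind these results, extend them to foliations, and prove the converse.

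For a vector bundle $E$, define its \emph{nef threshold} by
\[
\tau(E)=\inf\{t\ge 0: E\langle t\,c_1(E)\rangle\text{ is nef}\}\in[0,\infty].
\]
Let $d$ be the rank of $E$. A partition $\lambda=(\lambda_1\ge\dots\ge\lambda_d\ge0)$ is \emph{nonconstant} if $\lambda_1>\lambda_d$, that is, if the Schur power $S_\lambda$ is not a power of the determinant. A \emph{flat Fano fibration} is a smooth morphism $f:X\to Y$ of projective manifolds whose fibers are Fano manifolds and such that $-K_{X/Y}$ is nef. We allow the fiber to be a point, and we set $\tau(0)=0$. Such fibrations are exactly the Fano bundles built from the monodromy of a numerically flat vector bundle; see Section \ref{sec:flat}.

Our first result is the following.

\begin{mainthm}\label{A}
Let $\cF$ be a regular foliation of rank $d\ge1$ on a projective manifold $X$. The following conditions are equivalent.

\noindent\textup{(1)} The threshold $\tau(\cF)$ is finite.

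\noindent\textup{(2)} There are a flat Fano fibration $f:X\to Y$ and a regular foliation $\cG$ on $Y$, numerically flat as a vector bundle, such that $\cF=f^{-1}\cG$.

\noindent If $d\ge2$, they are also equivalent to the following.

\noindent\textup{(3)} The bundle $S_\lambda\cF$ is nef for some nonconstant partition $\lambda$.

\noindent When these conditions hold, $\tau(\cF)=\tau(T_F)$, where $F$ is the fiber of $f$.
\end{mainthm}

For $\cF=T_X$, the theorem says that $\tau(T_X)<\infty$ if and only if $X$ is a flat Fano fibration over a finite \'etale quotient of an abelian variety. For exterior powers it gives an exact reduction to Fano manifolds. See Corollaries \ref{manifold} and \ref{wedge}.

Next we consider strict nefness. Liu, Ou and Yang \cite{LOY2} proved that a strictly nef locally free subsheaf of $T_X$ makes $X$ a projective space bundle over a hyperbolic manifold. Y.~Liu \cite{Liu} proved that a regular foliation of rank $d$ with $\wedge^r\cF$ strictly nef, $r<d$, is a Fano fibration over a hyperbolic and canonically polarized manifold. These conditions on the base are not sufficient (Example \ref{nonbase}). The exact condition is as follows.

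\begin{mainthm}\label{B}
Every regular foliation with a strictly nef Schur power $S_\lambda$, where $\lambda$ is nonconstant, is induced by a flat Fano fibration. For a projective manifold $Y$, the following conditions are equivalent.

\noindent\textup{(1)} The manifold $Y$ is the base of such a fibration.

\noindent\textup{(2)} There is a flat Fano fibration $X\to Y$, of some relative dimension $d$, such that $\wedge^rT_{X/Y}$ is strictly nef for some $1\le r<d$.

\noindent\textup{(3)} There is a finite-dimensional unitary representation of $\pi_1(Y)$ such that, for every nonconstant morphism $C\to Y$ from a smooth projective curve, the image of $\pi_1(C)$ is not virtually abelian.
\end{mainthm}

The last result says that the threshold cannot be small without being zero. Its proof uses the preprint \cite{JL}. Theorems \ref{A} and \ref{B} do not.

\begin{mainthm}\label{C}
\textup{(1)} For every $d$ there is $\varepsilon_d>0$ with the following property. If a regular foliation $\cF$ of rank $d$ on a projective manifold satisfies $\tau(\cF)<\varepsilon_d$, then $\cF$ is nef and the fiber $F$ in Theorem \ref{A} is rational homogeneous.

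\noindent\textup{(2)} Let $F$ be a non-homogeneous Fano manifold of Picard number one, dimension $n$ and pseudoindex $\iota$. Then
\[
\tau(T_F)\ge\frac1\iota\ge\frac1{n-1}.
\]
Equality holds for every smooth cubic hypersurface of dimension $n\ge3$.
\end{mainthm}

Part (2) yields an explicit pinching statement in the direction of Mok's theorem \cite{Mok}. See Corollary \ref{pinch}.

These results have definite limits. We do not determine the optimal $\varepsilon_d$ in higher Picard number. Our criterion for a given Schur power to be strictly nef is complete only when that power is ample on the fiber. We also do not settle Touzet's conjecture on regular foliations of rationally connected manifolds (see \cite{Druel}), where no positivity of the foliation is assumed.

Let us describe the proofs. Ou's theorem \cite{Ou} provides a locally trivial fibration with rationally connected fibers. The Chern number inequalities of \cite{DPS}, applied to a twist of $T_F$, show that the fibers are Fano. Over any curve in the base, the top self-intersection of $-K_{X/Y}$ vanishes. This lets us remove the twist from the foliation on the base. For the converse, we show that a nef equivariant bundle on the fiber stays nef on the total space.

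For Theorem \ref{B}, the necessary condition comes from Borel's fixed point theorem, as in \cite{LOY2,Liu}. The construction extends Mumford's example \cite[Chapter I, \S10]{Hartshorne}. We take as fiber a manifold of flags with steps of dimension two. It has an ample exterior power of the tangent bundle, and the relevant nonabelian groups have no fixed point on it. Theorem \ref{C} follows from Theorem \ref{A}, the boundedness of Fano manifolds, and \cite{JL}.

\section{Preliminaries}

All varieties are complex. Projective bundles parametrize rank one quotients. A \emph{test curve} in $X$ is a nonconstant morphism $\nu:C\to X$ from a smooth connected projective curve.

\subsection{Twisted bundles and Schur powers}

Let $E$ be a vector bundle of rank $d$ on $X$, and let $\delta\in N^1(X)_{\mathbb R}$. The twisted bundle $E\langle\delta\rangle$ is nef if the sum of $c_1(\OO_{\PP(E)}(1))$ and the pullback of $\delta$ is nef. The bundle $E$ is strictly nef if $\OO_{\PP(E)}(1)$ has positive degree on every curve. Quotients and extensions of nef twisted bundles with the same twist are nef \cite[Section 6.2]{Laz}.

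For a test curve $\nu$, let $\mu_1\le\dots\le\mu_d$ be the Harder--Narasimhan slopes of $\nu^*E$, repeated according to the ranks. Then $E\langle\delta\rangle$ is nef if and only if
\begin{equation}\label{crit}
\mu_1+\deg\nu^*\delta\ge0
\end{equation}
for all test curves. Tensor products and Schur powers of semistable bundles on a curve are semistable \cite{RR}. Hence
\begin{equation}\label{schur}
\mu_{\min}(\nu^*S_\lambda E)=\lambda_1\mu_1+\dots+\lambda_d\mu_d .
\end{equation}

\begin{lemma}\label{basic}
Let $E$ be a vector bundle of rank $d\ge1$.

\noindent\textup{(1)} If $\tau(E)<\infty$, then $c_1(E)$ is nef, and $E\langle tc_1(E)\rangle$ is nef for all $t\ge\tau(E)$.

\noindent\textup{(2)} If $\lambda$ is nonconstant and $S_\lambda E$ is nef, then
\[
\tau(E)\le\frac{\bar\lambda}{\lambda_1-\bar\lambda},
\qquad\text{where }\ \bar\lambda=\frac{\lambda_2+\dots+\lambda_d}{d-1}.
\]
In particular, $\tau(E)\le (r-1)/(d-r)$ if $\wedge^rE$ is nef and $1\le r<d$.

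\noindent\textup{(3)} If $\wedge^sE$ is nef for some $s\ge1$, then $\wedge^jE$ is nef for all $j\ge s$.
\end{lemma}

\begin{proof}
Fix a test curve and put $e=\deg\nu^*E$. Since $\mu_1\le e/d$, an inequality $\mu_1+te\ge0$ with $t\ge0$ forces $e\ge0$. With \eqref{crit}, this proves (1).

The $\lambda_i$ are nonincreasing and the $\mu_i$ are nondecreasing. By \eqref{schur} and Chebyshev's sum inequality,
\[
0\le\sum_i\lambda_i\mu_i\le\lambda_1\mu_1+\bar\lambda\sum_{i\ge2}\mu_i
=(\lambda_1-\bar\lambda)\mu_1+\bar\lambda e .
\]
As $\lambda_1>\bar\lambda$, this proves (2). For (3), which is well known, note that $\mu_1+\dots+\mu_s\ge0$ implies $\mu_i\ge0$ for all $i\ge s$.
\end{proof}

\subsection{Numerically flat bundles}

A vector bundle is \emph{numerically flat} if it is nef and its determinant is numerically trivial.

\begin{thm}[{\cite[Theorem 1.18]{DPS}, \cite[Section 3]{Simpson}; see also \cite[Section 3]{Ou}}]\label{simpson}
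A numerically flat bundle on a projective manifold has a canonical flat connection. It admits a filtration by flat subbundles with unitary flat quotients. For a unitary flat bundle, the canonical connection is the unitary one. Canonical connections are compatible with direct sums, tensor products, duals and pullbacks, and every morphism of numerically flat bundles is flat.
\end{thm}

We call a representation of $\pi_1(Y)$ \emph{numerically flat} if it is the monodromy of such a canonical connection. Thus unitary representations are numerically flat, and the semisimplification of a numerically flat representation is unitary.

\begin{lemma}\label{tannaka}
Let $\rho:\pi_1(Y)\to\operatorname{GL}(W)$ be numerically flat, and let $G$ be the Zariski closure of its image. Then every finite-dimensional algebraic representation of $G$ is a numerically flat representation of $\pi_1(Y)$.
\end{lemma}

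\begin{proof}
Such a representation is a subquotient of a direct sum of representations $W^{\otimes a}\otimes(W^*)^{\otimes b}$. A flat bundle has numerically trivial determinant. So a flat quotient of a numerically flat bundle is numerically flat, and by duality the same holds for a flat subbundle. The induced connections are the canonical ones, because the quotient and inclusion maps are flat for the canonical connections.
\end{proof}

\subsection{Foliations}

A \emph{regular foliation} on $X$ is a subbundle $\cF\subset T_X$ closed under the Lie bracket. We use the following theorem of Ou.

\begin{thm}[{\cite[Theorem 1.1]{Ou}}]\label{ou}
Let $\cF$ be a regular foliation on a projective manifold $X$ with $c_1(\cF)$ nef. Then $\cF=f^{-1}\cG$, where $f:X\to Y$ is a locally trivial fibration with rationally connected fibers and $\cG$ is a foliation on $Y$ with $c_1(\cG)\equiv0$.
\end{thm}

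Here $f^*\cG=\cF/T_{X/Y}$ is a subbundle of $f^*T_Y$. As $f$ is smooth and surjective, $\cG$ is regular. There is an exact sequence
\begin{equation}\label{seq}
0\longrightarrow T_{X/Y}\longrightarrow\cF\longrightarrow f^*\cG\longrightarrow0,
\end{equation}
and $c_1(\cF)\equiv-K_{X/Y}$. By local triviality, the sequence splits on each fiber $F$:
\begin{equation}\label{split}
\cF|_F\simeq T_F\oplus\OO_F^{\oplus g},\qquad g=\operatorname{rank}\cG .
\end{equation}

\section{Flat Fano fibrations}\label{sec:flat}

In this section we describe flat Fano fibrations by their monodromy, and we compare positivity on the fiber and on the total space. The first proposition is known in greater generality \cite{CH,CCM,Ou}. We include a short proof in our case.

\begin{prop}\label{direct}
Let $f:X\to Y$ be a flat Fano fibration of relative dimension $k\ge1$, and put $H=-K_{X/Y}$.

\noindent\textup{(1)} For every test curve $C\to Y$, one has $H^{k+1}=0$ on $X_C=X\times_YC$.

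\noindent\textup{(2)} The bundles $V_m=f_*\OO_X(mH)$, $m\ge1$, are numerically flat.

\noindent\textup{(3)} There are an embedding $F\subset\PP(W)$ of a fiber and a numerically flat representation $\rho:\pi_1(Y)\to\operatorname{GL}(W)$ preserving $F$ such that
\begin{equation}\label{susp}
X\simeq(Y^{\mathrm{univ}}\times F)/\pi_1(Y)
\end{equation}
over $Y$.
\end{prop}

\begin{proof}
By Kodaira vanishing on the fibers, $V_m$ is locally free and commutes with base change, and the higher direct images vanish. For (1) and (2) we may therefore assume that $Y=C$ is a curve.

We have $K_X+H=f^*K_C$ and $H^1(X,f^*K_C)\neq0$. By Kawamata--Viehweg vanishing, the nef divisor $H$ is not big. This proves (1).

Let $A$ be a divisor of positive degree on $C$. Since $H$ is nef and relatively ample, $(m+1)H+f^*A$ is ample. Kodaira vanishing gives $H^1(C,V_m(K_C+A))=0$. Hence $V_m(K_C+2p)$ is globally generated, where $p\in C$. Following Viehweg, we apply this to the $s$-fold fiber product of $X$ over $C$, which is again a flat Fano fibration. We find that $V_m^{\otimes s}(K_C+2p)$ is globally generated for all $s$. So $V_m$ is nef.

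Suppose that $\deg V_m>0$. The maximal destabilizing subbundle $V'\subset V_m$ is then ample, so $S^jV'(-p)$ is globally generated for large $j$. The multiplication map $S^jV'\to V_{jm}$ is nonzero because the fibers are integral. Thus $jmH-f^*p$ is linearly equivalent to an effective divisor. But by (1),
\[
H^k\cdot(jmH-f^*p)=-(-K_F)^k<0,
\]
contrary to the nefness of $H$. This proves (2).

For (3), choose $m$ such that $mH$ is relatively very ample. The maps $S^jV_m\to V_{jm}$ are flat by Theorem \ref{simpson}. Their kernels, which define $X$ in $\PP(V_m)$, are therefore flat subbundles. We take for $\rho$ the monodromy of $V_m$.
\end{proof}

Conversely, let $F\subset\PP(W)$ be a Fano manifold preserved by a numerically flat representation $\rho$ of $\pi_1(Y)$. Define $f:X\to Y$ by \eqref{susp}. Then $X$ is projective, as a closed submanifold of a projective bundle over $Y$. Let $G$ be the Zariski closure of the image of $\rho$. A $G$-equivariant vector bundle $E_0$ on $F$ has an \emph{associated bundle}
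\[
E=(Y^{\mathrm{univ}}\times E_0)/\pi_1(Y)
\]
on $X$. For instance, $T_{X/Y}$ is associated with $T_F$.

\begin{prop}\label{twist}
With this notation, the following statements hold.

\noindent\textup{(1)} The bundle $E$ is nef if and only if $E_0$ is nef.

\noindent\textup{(2)} If $E$ is strictly nef, then for every test curve $C\to Y$ the group $\pi_1(C)$ has no fixed point on $\PP(E_0)$. The converse holds if $E_0$ is ample.

\noindent\textup{(3)} The morphism $f$ is a flat Fano fibration, and $\tau(T_{X/Y})=\tau(T_F)<\infty$.
\end{prop}

\begin{proof}
Assume first that $E_0$ is ample. Choose $j$ such that $\OO_{\PP(E_0)}(j)$ is very ample, and let $U$ be its space of sections. By Lemma \ref{tannaka}, the $G$-module $U$ defines a numerically flat bundle $\mathcal U$ on $Y$. There is an embedding
\begin{equation}\label{emb}
\PP(E)\subset\PP(\mathcal U)
\end{equation}
over $Y$, under which $\OO_{\PP(\mathcal U)}(1)$ restricts to $\OO_{\PP(E)}(j)$. Hence $E$ is nef.

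If $E_0$ is only nef, then $S^jE_0\otimes\OO_F(-K_F)$ is ample for every $j$. By the previous case, $E\langle-\frac1jK_{X/Y}\rangle$ is nef for every $j$, so $E$ is nef. The other implication of (1) follows by restricting to a fiber.

A fixed point of $\pi_1(C)$ on $\PP(E_0)$ gives a lift $C\to\PP(E)$. The pullback of $\OO_{\PP(E)}(1)$ under this lift is flat, so it has degree zero. Conversely, assume that $E_0$ is ample, and let $C\to\PP(E)$ be a test curve of degree zero. The induced map $\nu:C\to Y$ is nonconstant, since $E_0$ is ample. By \eqref{emb} we obtain a quotient line bundle of $\nu^*\mathcal U$ of degree zero. This quotient is flat by Theorem \ref{simpson}. It therefore defines a point of $\PP(E_0)$ fixed by $\pi_1(C)$. This proves (2).

Part (1), applied to $\OO_F(-K_F)$, shows that $-K_{X/Y}$ is nef. Applied to $S^bT_F\otimes\OO_F(-aK_F)$, it shows that $T_{X/Y}\langle-\frac abK_{X/Y}\rangle$ is nef if and only if $T_F\langle-\frac abK_F\rangle$ is nef. So the two thresholds agree. They are finite because $-K_F$ is ample.
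\end{proof}

\section{Regular foliations with finite nef threshold}

In this section we prove Theorem \ref{A}. We begin with the fibers. The next proposition extends the criteria in \cite{DPS}, \cite{Gachet} and \cite[Proposition 1.4]{W2}.

\begin{prop}\label{fano}
Let $F$ be a projective manifold of dimension $k\ge1$ with $\chi(\OO_F)\ne0$. If $\tau(T_F)<\infty$, then $F$ is Fano.
\end{prop}

\begin{proof}
By Lemma \ref{basic}, the divisor $-K_F$ is nef, and $E=T_F\otimes\OO_F(-aK_F)$ is nef for some integer $a\ge0$. By \cite[Corollary 2.6]{DPS}, every Chern number of $E$ satisfies
\[
0\le c_{i_1}(E)\cdots c_{i_l}(E)\le c_1(E)^k=(1+ak)^k(-K_F)^k .
\]
Since $K_F$ is a rational multiple of $c_1(E)$, the Chern classes of $T_F$ are polynomials in those of $E$. If $(-K_F)^k$ were zero, all Chern numbers of $F$ would vanish, and Riemann--Roch would give $\chi(\OO_F)=0$. Thus $-K_F$ is nef and big.

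Write $-K_F\sim_{\mathbb Q}A+\Delta$ with $A$ ample and $\Delta$ effective. For small rational $\epsilon>0$, the pair $(F,\epsilon\Delta)$ is klt and $-(K_F+\epsilon\Delta)$ is ample. By the cone theorem, the closed cone of curves of $F$ is spanned by finitely many rational curves. Let $\nu:\PP^1\to F$ be the normalization of one of them. If $\deg\nu^*K_F=0$, then $\nu^*T_F\simeq\nu^*E$ is nef of degree zero, hence trivial. This is impossible, because $d\nu:\OO_{\PP^1}(2)\to\nu^*T_F$ is nonzero. So $-K_F$ is ample by Kleiman's criterion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Assume (1), and put $t=\tau(\cF)$. By Lemma \ref{basic}, the class $c_1(\cF)$ is nef. Let $f:X\to Y$ and $\cG$ be given by Theorem \ref{ou}. If the fiber $F$ is a point, then $c_1(\cF)\equiv0$. In this case $\cF=\cG$ is numerically flat and $t=0$. So assume that $k=\dim F\ge1$.

By \eqref{split}, the twisted bundle $T_F\langle-tK_F\rangle$ is nef. Hence
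\begin{equation}\label{ineq}
\tau(T_F)\le\tau(\cF).
\end{equation}
Since $F$ is rationally connected, $\chi(\OO_F)=1$, and $F$ is Fano by Proposition \ref{fano}. As $H=-K_{X/Y}\equiv c_1(\cF)$ is nef, $f$ is a flat Fano fibration.

Let $\nu:C\to Y$ be a test curve, and let $Q$ be a quotient line bundle of $\nu^*\cG$. By \eqref{seq}, the class $f^*Q+tH$ is nef on $X_C$. Proposition \ref{direct}(1) gives
\[
0\le(f^*Q+tH)\cdot H^k=\deg Q\cdot(-K_F)^k .
\]
Thus $\cG$ is nef. Since $c_1(\cG)\equiv0$, it is numerically flat. This proves (2).

Assume (2). If $F$ is a point, then $\cF$ is nef. Otherwise put $t=\tau(T_F)$ and $H=-K_{X/Y}$. By Propositions \ref{direct} and \ref{twist}, the twisted bundle $T_{X/Y}\langle tH\rangle$ is nef. So is $f^*\cG\langle tH\rangle$. By \eqref{seq}, $\cF\langle tH\rangle$ is nef, and hence $\tau(\cF)\le\tau(T_F)<\infty$. Since $f$ is locally trivial, \eqref{ineq} holds as well. This proves (1) and the equality of the thresholds.

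Finally, (3) implies (1) by Lemma \ref{basic}. If (1) holds and $d\ge2$, choose an integer $a\ge\tau(\cF)$. Then $S_\lambda\cF=\cF\otimes(\det\cF)^{\otimes a}$ is nef for $\lambda=(a+1,a,\dots,a)$.
\end{proof}

\begin{cor}\label{manifold}
A projective manifold $X$ satisfies $\tau(T_X)<\infty$ if and only if it admits a flat Fano fibration over a finite \'etale quotient of an abelian variety.
\end{cor}

\begin{proof}
Apply Theorem \ref{A} to $\cF=T_X$, so that $\cG=T_Y$. The bundle $T_Y$ is numerically flat exactly when $Y$ is a finite \'etale quotient of an abelian variety, by the main theorem of \cite{DPS}.
\end{proof}

The next corollary extends \cite[Theorem 1.3]{W2} to foliations and supplies its converse.

\begin{cor}\label{wedge}
Let $\cF$ be a regular foliation of rank $d$, and let $1\le r<d$. Then $\wedge^r\cF$ is nef if and only if $\cF$ is as in Theorem \ref{A}\textup{(2)} and $\wedge^sT_F$ is nef, where
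\[
s=\max\{1,\ r-\operatorname{rank}\cG\}.
\]
\end{cor}

\begin{proof}
If $\wedge^r\cF$ is nef, Theorem \ref{A} applies. By \eqref{split}, $\wedge^sT_F$ is a direct summand of $\wedge^r\cF|_F$, so it is nef.

Conversely, \eqref{seq} gives a filtration of $\wedge^r\cF$ with graded pieces
\[
\wedge^jT_{X/Y}\otimes f^*\wedge^{r-j}\cG .
\]
A nonzero piece has $j=0$ or $j\ge s$. It is nef by Lemma \ref{basic}(3) and Proposition \ref{twist}(1).
\end{proof}

\section{Regular foliations with a strictly nef Schur power}

In this section we prove Theorem \ref{B}. We use the following criterion.

\begin{lemma}[{\cite[Lemma 5.7]{Liu}}]\label{ample}
Let $Y$ be a projective manifold with a linear representation of $\pi_1(Y)$. Suppose that, for each closed subvariety $Z\subset Y$ of positive dimension, the image of $\pi_1(Z)$ is not virtually solvable. Then $K_Y$ is ample.
\end{lemma}

Since every such $Z$ contains a curve, it suffices to check the hypothesis on test curves.

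\begin{prop}\label{strict}
Let $\cF$ be a regular foliation on a projective manifold $X$ such that $S_\lambda\cF$ is strictly nef for a nonconstant partition $\lambda$. Then $\cF=T_{X/Y}$ for a flat Fano fibration $X\to Y$. If $\rho$ is its monodromy as in Proposition \ref{direct}, then $\rho(\pi_1(C))$ is not virtually solvable for any test curve $C\to Y$.
\end{prop}

\begin{proof}
By Theorem \ref{A}, we have $\cF=f^{-1}\cG$ with $\cG$ numerically flat. Let $\rho'$ be the monodromy of $\cG$. If $F$ is a point, we take $\rho$ to be trivial.

Suppose that $(\rho\oplus\rho')(\pi_1(C))$ is virtually solvable for a test curve $\nu:C\to Y$. After an \'etale cover of $C$, its Zariski closure $B$ is connected and solvable. By Borel's theorem, $B$ fixes a point $p\in F$. It also fixes complete flags in $T_pF$ and in the fiber of $\cG$. The point $p$ gives a lift $\sigma:C\to X$ of $\nu$. The flags give filtrations of $\sigma^*T_{X/Y}$ and of $\nu^*\cG$ whose quotients are flat line bundles. By \eqref{seq}, $\sigma^*\cF$ has a filtration whose quotients are line bundles of degree zero. Then $\sigma^*S_\lambda\cF$ has such a filtration too. This contradicts strict nefness.

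If $\dim Y=0$, then $\cG=0$. Otherwise $K_Y$ is ample by Lemma \ref{ample}, applied to $\rho\oplus\rho'$. Then $Y$ has a K\"ahler--Einstein metric, so $T_Y$ is $K_Y$-semistable of negative slope. It has no nonzero subsheaf of slope zero, and again $\cG=0$. Thus $\cF=T_{X/Y}$ and $\rho\oplus\rho'=\rho$, which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The first assertion is contained in Proposition \ref{strict}, and (2) clearly implies (1).

Assume (1). The semisimplification of the monodromy $\rho$ is unitary. Suppose that it sends $\pi_1(C)$ to a virtually abelian group for some test curve. Then $\rho(\pi_1(C))$ is an extension of a virtually abelian group by a unipotent group, so it is virtually solvable. This contradicts Proposition \ref{strict}. Hence (3) holds.

Assume (3), and let $U$ be the given unitary representation. Let $W$ be the direct sum of $U\otimes U$ and a trivial representation, chosen so that $\dim W=2N\ge4$. Let $F$ be the manifold of flags
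\[
W_2\subset W_4\subset\dots\subset W_{2N-2}\subset W,\qquad\dim W_i=i,
\]
and put $d=\dim F\ge4$. Let $A$ be the sum of the Pl\"ucker classes. It is very ample, and $\pi_1(Y)$ acts unitarily on $H^0(F,\OO_F(A))$. By Proposition \ref{twist}, formula \eqref{susp} defines a flat Fano fibration $X\to Y$.

All steps of the flag have dimension two, so $-K_F=4A$. Since $\Omega_F(2A)$ is globally generated, the bundle
\[
\wedge^{d-1}T_F\simeq\Omega_F(4A)
\]
is ample.

We claim that $\pi_1(C)$ has no fixed point on $F$ for any test curve $C\to Y$. Let $K$ be the identity component of the closure of the image of $\pi_1(C)$ in the unitary group of $U$. By (3), the compact connected group $K$ is not abelian. Hence there is a homomorphism $\operatorname{SU}(2)\to K$ acting nontrivially on $U$. The highest weight of $\operatorname{SU}(2)$ on $U\otimes U$ is then at least two. So $W$ has an irreducible $\operatorname{SU}(2)$-constituent of dimension at least three. It follows that $K$ preserves no flag with steps of dimension two, which proves the claim.

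In particular, $\pi_1(C)$ has no fixed point on $\PP(\wedge^{d-1}T_F)$. By Proposition \ref{twist}(2), the bundle $\wedge^{d-1}T_{X/Y}$ is strictly nef. This proves (2).
\end{proof}

For the second exterior power we obtain a full classification. It completes \cite[Corollary 5.10]{Liu}.

\begin{cor}
Let $\cF$ be a regular foliation of rank $d\ge3$. Then $\wedge^2\cF$ is strictly nef if and only if the following conditions hold.

\noindent\textup{(1)} One has $\cF=T_{X/Y}$ for a flat Fano fibration whose fiber $F$ is $\PP^d$ or a smooth quadric.

\noindent\textup{(2)} For every test curve $C\to Y$, the group $\pi_1(C)$ has no fixed point on $\PP(\wedge^2T_F)$.
\end{cor}

\begin{proof}
By \cite[Theorem 1.5]{LOY1}, a projective manifold of dimension at least three with strictly nef $\wedge^2T$ is a projective space or a quadric. In both cases $\wedge^2T$ is ample. Now apply Propositions \ref{strict} and \ref{twist}(2).
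\end{proof}

\begin{example}\label{nonbase}
Take a quaternion division algebra over a real quadratic field which splits at both real places. Let $\Gamma\subset\operatorname{SL}_2(\mathbb R)^2$ be a torsion-free arithmetic lattice obtained from it, and let $Y$ be the quotient of the bidisc by $\Gamma$. The surface $Y$ is projective, hyperbolic and canonically polarized. By Margulis superrigidity \cite[Chapter VIII]{Margulis}, every finite-dimensional representation of $\Gamma$ agrees on a subgroup of finite index with an algebraic representation of $\operatorname{SL}_2\times\operatorname{SL}_2$. A unitary one therefore has finite image. So $Y$ does not satisfy the conditions of Theorem \ref{B}.
\end{example}

\section{A gap for the nef threshold}

In this section we prove Theorem \ref{C}. The input from the work of Jiang and Li is the following.

\begin{thm}[{\cite[Corollary 37.2, Theorem 35.2 and Proposition 1.5]{JL}}]\label{jl}
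A Fano manifold $F$ is rational homogeneous in each of the following cases.

\noindent\textup{(1)} The bundle $T_F$ is nef.

\noindent\textup{(2)} The Picard number of $F$ is one, and all rational curves of least anti-canonical degree are free.
\end{thm}

\begin{proof}[Proof of Theorem \ref{C}]
(1) By Theorem \ref{A}, it suffices to bound $\tau(T_F)$ away from zero for non-homogeneous Fano manifolds $F$ of dimension at most $d$. By \cite{KMM}, all Fano manifolds of these dimensions occur in a smooth projective family $(F_s)_{s\in S}$ of Fano manifolds, with $S$ of finite type.

A Fano manifold is homogeneous exactly when its tangent bundle is globally generated. In that case the higher cohomology of the tangent bundle vanishes \cite{Bott}. By cohomology and base change, the homogeneous fibers therefore form an open subset of $S$. Let $S'$ be one of the finitely many irreducible components of its complement.

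Suppose that $\inf_{s\in S'}\tau(T_{F_s})=0$. For each $j\ge1$, the twisted bundle $T_{F_s}\langle-\frac1jK_{F_s}\rangle$ is then nef for some $s\in S'$. By \cite[Proposition 1.4.14]{Laz}, it is nef for very general $s\in S'$. Taking all $j$ at once, we see that $T_{F_s}$ is nef for very general $s\in S'$. This contradicts Theorem \ref{jl}(1). So the infimum is positive on each component, and (1) follows.

(2) By Theorem \ref{jl}(2), there is a rational curve $\nu:\PP^1\to F$ of anti-canonical degree $\iota$ which is not free. For this curve $\mu_1\le-1$, so \eqref{crit} gives $\tau(T_F)\,\iota\ge1$. A Fano $n$-fold of pseudoindex at least $n$ is a projective space or a quadric \cite{CMSB,Miyaoka,DH}. Hence $\iota\le n-1$.

Let $F=\{P=0\}\subset\PP^{n+1}$ be a smooth cubic, with $n\ge3$. The fields
\[
\frac{\partial P}{\partial x_i}\frac{\partial}{\partial x_j}-\frac{\partial P}{\partial x_j}\frac{\partial}{\partial x_i}
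\]
generate $T_F(1)$. Since $\OO_F(-K_F)=\OO_F(n-1)$, we get $\tau(T_F)\le1/(n-1)$. The automorphism group of $F$ is finite, so $F$ is not homogeneous and equality holds.
\end{proof}

\begin{cor}\label{pinch}
Let $X$ be a compact K\"ahler manifold of dimension $n\ge2$ with $b_2(X)=1$. Suppose that $X$ has a K\"ahler metric such that
\[
R(u,\bar u,v,\bar v)\ge-t\operatorname{Ric}(u,\bar u)\,|v|^2
\]
for all tangent vectors $u,v$ of type $(1,0)$, where $0\le t<1/(n-1)$. Then $X$ is rational homogeneous or a finite \'etale quotient of an abelian variety.
\end{cor}

\begin{proof}
Since $b_2(X)=1$, the manifold $X$ is projective of Picard number one. The curvature inequality makes $T_X\langle tc_1(X)\rangle$ semipositive in the sense of Griffiths, so $\tau(T_X)\le t$. In Corollary \ref{manifold}, either the fiber or the base must be a point. In the first case $X$ is a finite \'etale quotient of an abelian variety. In the second case $X$ is Fano, and Theorem \ref{C}(2) applies.
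\end{proof}

\begin{thebibliography}{99}

\bibitem{Bott} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957), 203--248.

\bibitem{CCM} F.~Campana, J.~Cao and S.~Matsumura, \emph{Projective klt pairs with nef anti-canonical divisor}, Algebr. Geom. 8 (2021), 430--464.

\bibitem{CP} F.~Campana and T.~Peternell, \emph{Projective manifolds whose tangent bundles are numerically effective}, Math. Ann. 289 (1991), 169--187.

\bibitem{CH} J.~Cao and A.~H\"oring, \emph{Manifolds with nef anticanonical bundle}, J. Reine Angew. Math. 724 (2017), 203--244.

\bibitem{CMSB} K.~Cho, Y.~Miyaoka and N.~I. Shepherd-Barron, \emph{Characterizations of projective space and applications to complex symplectic manifolds}, Adv. Stud. Pure Math. 35 (2002), 1--88.

\bibitem{DH} T.~Dedieu and A.~H\"oring, \emph{Numerical characterisation of quadrics}, Algebr. Geom. 4 (2017), 120--135.

\bibitem{DPS} J.-P. Demailly, T.~Peternell and M.~Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994), 295--345.

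\bibitem{Druel} S.~Druel, \emph{Regular foliations on weak Fano manifolds}, Ann. Fac. Sci. Toulouse Math. 26 (2017), 207--217.

\bibitem{Gachet} C.~Gachet, \emph{Positivity of higher exterior powers of the tangent bundle}, arXiv:2207.10854.

\bibitem{Hartshorne} R.~Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{JL} T.~Jiang and J.~Li, \emph{Homogeneity of convex rationally connected varieties}, arXiv:2612.40929.

\bibitem{KMM} J.~Koll\'ar, Y.~Miyaoka and S.~Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992), 765--779.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

\bibitem{LOY1} D.~Li, W.~Ou and X.~Yang, \emph{On projective varieties with strictly nef tangent bundles}, J. Math. Pures Appl. 128 (2019), 140--151.

\bibitem{LOY2} J.~Liu, W.~Ou and X.~Yang, \emph{Projective manifolds whose tangent bundle contains a strictly nef subsheaf}, J. Algebraic Geom. 33 (2024), 1--53.

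\bibitem{Liu} Y.~Liu, \emph{Positivity of exterior powers of tangent bundles and their subsheaves}, arXiv:2310.19315.

\bibitem{Margulis} G.~A. Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem{Miyaoka} Y.~Miyaoka, \emph{Numerical characterisations of hyperquadrics}, Adv. Stud. Pure Math. 42 (2004), 209--235.

\bibitem{Mok} N.~Mok, \emph{The uniformization theorem for compact K\"ahler manifolds of nonnegative holomorphic bisectional curvature}, J. Differential Geom. 27 (1988), 179--214.

\bibitem{Mori} S.~Mori, \emph{Projective manifolds with ample tangent bundles}, Ann. of Math. 110 (1979), 593--606.

\bibitem{Ou} W.~Ou, \emph{Foliations whose first Chern class is nef}, arXiv:2105.10309.

\bibitem{RR} S.~Ramanan and A.~Ramanathan, \emph{Some remarks on the instability flag}, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem{Simpson} C.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes \'Etudes Sci. 75 (1992), 5--95.

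\bibitem{W1} K.~Watanabe, \emph{Positivity of the second exterior power of the tangent bundles}, Adv. Math. 385 (2021), 107757.

\bibitem{W2} K.~Watanabe, \emph{Positivity of the exterior power of the tangent bundles}, Proc. Japan Acad. Ser. A Math. Sci. 99 (2023), 77--80.

\end{thebibliography}
\end{document}
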